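# Directed shortest paths in $O(m\sqrt{\log n})$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic comparison–addition algorithm for single-source shortest paths in directed graphs with nonnegative real weights that runs in $O(n+m\sqrt{\log n})$ time. For sparse graphs the best previous bound was $O(n\sqrt{\log n}\,(\log\log n)^{1/4})$. As a consequence, Cai's topology-sensitive bound improves to $O(m+n+K\sqrt{\log(K+2)})$.

## 1. Results

The input is a directed multigraph with $n\ge2$ vertices, $m$ arcs, nonnegative real weights $w$, and a source $s$. The output is the distance from $s$ to every vertex. Reals may only be copied, added and compared. All other computation uses $O(\log(m+n))$-bit words, and all work is counted. This is the model of [1].

The best previous bounds, all deterministic, are as follows.

| Source | Time |
|---|---|
| Dijkstra with Fibonacci heaps [7] | $O(m+n\log n)$ |
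| Duan, Mao, Mao, Shu, Yin [4] | $O(m\log^{2/3}n)$ |
| Duan, Mao, Shu, Yin [5] | $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ |
| Cai [1], for $m=O(n)$ | $O(n\sqrt{\log n}\,(\log\log n)^{1/4+o(1)})$ |
| Grishin, Zabokritskiy [9], for $m=O(n)$ | $O(n\sqrt{\log n}\,(\log\log n)^{1/4})$ |

For *undirected* graphs, Gholami and Hajiaghayi [8] obtain expected time $O(m+n\log\log\log n)$.

Cai's main theorem is stated in terms of a parameter $K$. This is the least worst-case number of comparisons plus additions of a correct deterministic program specialized to the given graph and source. His bound is
$$O\big(m+n+K\,\Phi(K)\exp(O(\log^*K))\big),$$
where $\Phi(K)$ is a regularized form of $(\log K)^{1/2}(\log\log K)^{1/4}(\log\log\log K)^{1/8}\cdots$. He asks whether the exponential factor can be removed. We remove it, together with every factor of $\Phi$ after the first.

**Theorem 1.** Directed single-source shortest paths with nonnegative real weights can be solved deterministically in $O(n+m\sqrt{\log n})$ time.

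**Corollary 2.** One deterministic algorithm solves every instance in $O(m+n+K\sqrt{\log(K+2)})$ time.

*Proof.* Cai's active-core reduction [1, 2] reduces the problem to at most one instance with $O(K)$ vertices and arcs. It takes $O(m+n+K)$ time, including recovery of all distances. Apply Theorem 1 to that instance. ∎

For $m\ge n\log\log n$, the bound of Theorem 1 was already obtained in [5]. The improvement is for sparser graphs. It lowers the exponent of $\log\log n$ in [9] from $1/4$ to $0$ at $m=O(n)$, and from $5/8$ to $1/2$ at $m=\Theta(n\sqrt{\log\log n})$. The constants are large, and we make no practical claim.

### Approach and credits

The recursion of [5] has about $\sqrt{\log n}$ levels, and it runs small Dijkstra searches at each level. The cost per vertex of these searches causes the extra factors in [1, 5, 9]. We make this cost constant by amortizing over many searches.

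1. On a small vertex set, called a cluster, Dijkstra's algorithm has few possible behaviours, even over many different sources. A precomputed decision tree therefore runs repeated searches in the cluster at constant amortized cost per step.
2. Crossing between clusters remains expensive. If a search covers a good part of the clusters it meets, we repartition them and remove crossing arcs. Otherwise we charge the crossings to their unvisited vertices. This is valid because the clusters are expanders, so most vertices of a cluster stay together in the recursion.
3. We replace the pivots of [5] by *hints*, which are guesses that two keys belong in the same place. A wrong hint costs constant time.

The bounded recursion comes from [4, 5]. Local searches that stop on collision, and the charging of queue operations to arcs cut by the recursion, come from [5], building on [3]. We also use Fredman's weighted insertion [6], precomputed decision trees as in [12], bounded batches of Dijkstra steps inside regions as in [10], and recursive sparse cuts as in [11].

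The proof of Theorem 1 is self-contained apart from three standard facts:

- selection takes linear time;
- linear programming takes polynomial time;
- $H$ linear forms in $p$ real variables have at most $(2H+1)^p$ sign patterns.

## 2. Preliminaries

Delete unreachable vertices, loops, and all but the lightest of each set of parallel arcs. Replace each vertex with $j\ge2$ incident arcs by a zero-weight directed cycle of $j$ vertices, one for each arc. This takes linear time.

The new graph has $N=O(m)$ vertices, with $\log N=O(\log n)$, and no parallel arcs. Each vertex has at most three incident arcs, of which at most two enter it and at most two leave it. We may assume that $N$ exceeds a suitable constant.

Number the vertices and add $\varepsilon+\varepsilon^2(v-u)$ to the weight of each arc $(u,v)$. Every real the algorithm computes is the length of a walk from $s$ with at most $2N$ arcs. For small $\varepsilon>0$, these lengths are ordered lexicographically by the triple (original length, number of arcs, last vertex). The algorithm works with the triples, and the analysis works with the perturbed weights. Thus all weights are positive, and:

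**(T)** Two such walks of equal length end at the same vertex.

Let $\delta(v)$ be the distance from $s$ to $v$. The *key* of an arc $e=(u,v)$ is $\kappa(e)=\delta(u)+w(e)$. The arc is *tight* if $\kappa(e)=\delta(v)$. By (T), at most two arcs share a key.

Logarithms are binary. Put
$$k=\lceil\sqrt{\log N}\rceil,\qquad B=\lceil\log^2k\rceil,\qquad q=B^2,\qquad \nu=B^5 .$$
Every fixed power of $B$ is $o(k)$. Our goal is time $O(Nk)$.

## 3. Clusters

A *cluster* is a set $C$ of $c\le 2kB$ vertices. Its *shape* lists the arcs having an end in $C$, with the vertices of $C$ numbered $1,\dots,c$ and the outside ends unnamed. There are $k^{O(c)}$ shapes of size $c$. A table indexed by shapes can be accessed through a trie in $O(c)$ time.

### 3.1 Repeated searches in a cluster

At any moment some vertices are *dead* and the others are *alive*. The dead set only grows, and membership can be tested in constant time.

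The *machine* of $C$ holds a label $\lambda[v]$ for each $v\in C$ and a set of *offers*. An offer is an arc together with a real value. The least offer, with ties broken by age, can be inspected at any time. There are three operations.

- **Reset** discards all offers and sets all labels to $\infty$.
- **Enter**$(e,\beta)$ adds the offer $(e,\beta)$, where the head of $e$ is in $C$.
- **Step** removes the least offer $(e,\beta)$. Let $v$ be the head of $e$. If $v\in C$, $v$ is alive and $\beta<\lambda[v]$, it *scans* $v$. This sets $\lambda[v]=\beta$ and creates the offer $(f,\beta+w(f))$ for every arc $f$ leaving $v$. Any offers remaining from an earlier scan of $v$ are discarded.

Each use of a machine starts with a Reset and contains at most $2c$ Enters. The dead set does not change during a use.

**Lemma 3.** After $O(N)$ preprocessing, a machine can be created in $O(cB)$ amortized time. Reset and Enter then take $O(B)$ amortized time, and Step and inspection take $O(1)$ amortized time.

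*Proof.* **The values that occur.** Let $\rho(x,y)$ be the distance from $x$ to $y$ in the subgraph induced by the alive vertices of $C$. Let $\beta_i$ be the values entered since the last Reset, and let $x_i$ be their heads. We claim that if $v$ is scanned with value $\beta$, then
$$\beta=\min_i\big(\beta_i+\rho(x_i,v)\big).\tag{1}$$

Certainly $\beta$ is some $\beta_i$ plus the length of an alive walk in $C$. Suppose an alive path from some $x_i$ gave a smaller value. No offer below $\beta$ remains. By induction along the path, each of its vertices therefore has label at most the value of the corresponding prefix. So $\lambda[v]<\beta$, a contradiction.

Between consecutive Enters the removed values are nondecreasing, so each vertex is scanned at most once in that period.

**Transcripts.** Divide the operations into *sessions*. A new session starts at the first Reset after the current session has had at least $c$ Resets and Enters in total. A session thus has at most $3c$ such operations and $O(c^2)$ Steps.

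The *transcript* of a session records:

- each operation, without its real argument;
- the result of each test for deadness;
- the position of each new value among all values produced since the last Reset, including equalities.

A prefix of the transcript determines the discrete state of the machine. It also expresses every value as a linear form in the weights and entered values.

Fix a shape. We show that there are $2^{O(cB)}$ transcripts, over all positive weights and all possible sessions.

There are $k^{O(c)}$ operation sequences. There are also $k^{O(c)}$ increasing sequences of dead subsets of $C$, since it suffices to say when each vertex dies. Fix one sequence of each kind.

For each of the dead sets, let $\rho_h(x,y)$ be the least length of an alive walk in $C$ with at most $2^h$ arcs. Every finite $\rho_0(x,y)$ is a fixed linear form in the at most $2c$ weights. Consider a class of weightings on which all finite $\rho_h(x,y)$, for all these dead sets, are fixed linear forms. We have
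$$\rho_{h+1}(x,y)=\min_z\big(\rho_h(x,z)+\rho_h(z,y)\big),$$
and the signs of $k^{O(1)}$ linear forms determine all the minimizers. So the class splits into $k^{O(c)}$ classes on which every finite $\rho_{h+1}(x,y)$ is a fixed linear form. After $\lceil\log c\rceil=O(\log k)$ stages there are $2^{O(cB)}$ classes, and on each of them every finite $\rho(x,y)$ is a fixed linear form.

Within one class, consider the numbers $\beta_i$, $\beta_i+\rho(x_i,v)$ and $\beta_i+\rho(x_i,v)+w(f)$, where $f$ leaves $v$. These are $k^{O(1)}$ linear forms in at most $5c$ variables, so they have $k^{O(c)}$ weak orders. By (1), the weak order determines the transcript. This proves the count.

**Preprocessing.** For each shape, build from the root down the tree of all transcript prefixes. A node has $k^{O(1)}$ candidate children. A candidate occurs exactly when both of the following hold:

- its deadness answers are consistent with dead sets that grow only between uses;
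- its linear equations and strict inequalities have a solution with positive weights.

Linear programming decides this in $k^{O(1)}$ time. At each node $z$, store the discrete state and the number $\ell(z)$ of leaves below $z$.

Where the next item is the position of a new value, the children of $z$ are linearly ordered. Two comparisons decide whether the true position is at, before or after a given child. Test the median child under the weights $\ell$, and recurse. This finds the true child $z'$ with $O(1+\log(\ell(z)/\ell(z')))$ comparisons. Store this search tree at $z$.

Over all shapes, the preprocessing takes $2^{O(kB^2)}=N^{o(1)}$ time.

**Running a machine.** Keep the values in a growing array and follow the stored tree. An operation creates at most two values. The logarithmic terms telescope to $O(cB)$ per session, and the remaining work is $O(1)$ per operation. Charge the last session to the creation of the machine. Charge every other session to its at least $c$ Resets and Enters. ∎

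### 3.2 Expanders

Call $C$ an *expander* if every $A\subseteq C$ with $|A|\le|C|/2$ is joined to $C\setminus A$ by at least $|A|/B^2$ arcs, counting both directions. Singletons are expanders.

**Lemma 4.** After $O(N)$ preprocessing, any set $Y$ of at most $2kB$ vertices can be partitioned in $O(|Y|)$ time into expanders, with at most $|Y|/(2B)$ arcs between different parts.

*Proof.* While some part violates the definition, split it along a violating cut, and charge the cut arcs to the smaller side. A vertex is charged less than $1/B^2$ each time, and at most $\log|Y|\le B/2$ times. Tabulate the result for all shapes by brute force, in $N^{o(1)}$ time. ∎

## 4. The recursion

The algorithm keeps upper bounds $d[v]\ge\delta(v)$, initially $\infty$, and a nondecreasing *time* $\tau$. A vertex is dead if $d[v]<\tau$. Some vertices are marked *settled*. A *seed* is an arc whose tail is settled, so that its key is known.

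A call has a level $\ell\in\{0,\dots,k\}$, a bound $b$, and a nonempty input set $S$ of seeds with keys in $[\tau,b)$. The input has size at most $M_\ell=2^{(\ell+1)k}$.

Each call has a queue. At level 0 it is a balanced search tree of seeds. At level $\ell\ge1$ it is a balanced search tree of *blocks*. A block is a half-open key range with an unsorted list of at most $M_{\ell-1}$ seeds. A block that overflows is split at its median. The ranges of the queues of the active calls, deepest first, partition $[\tau,\infty)$.

To *settle* $v$, mark it and examine its outgoing arcs. Insert each arc with key at least $\tau$ into the queue whose range contains that key.

The *ball* of a seed $e$ consists of the vertices reached from its head by a path $P$ of alive vertices with $\kappa(e)+w(P)<b$. The ball is empty if the head is dead.

**A call of level $\ell\ge1$** has three steps.

1. *Setup.* Start with one empty block $[\tau,b)$. Each seed of $S$ is either inserted into the queue or *put to sleep*. A seed may be put to sleep only if its ball has been computed and has at most $2k$ vertices. Each vertex $v$ of that ball is appended to a list $W$ belonging to the call, and $d[v]$ is lowered to the least value $\kappa(e)+w(P)$ if that is smaller.

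2. *Loop.* While $\tau<b$ and fewer than $k^3M_\ell$ vertices have been settled since the call began, remove the first block. Let its range be $[\tau,b')$.
   - If the block is empty, set $\tau=b'$.
   - Otherwise make a call of level $\ell-1$ on its seeds, with bound $b'$.
   - If that call returns with $\tau<b'$, it hands back its remaining blocks. Concatenate consecutive ones so that all but the last have between $M_{\ell-1}/2$ and $M_{\ell-1}$ seeds. Put them at the front of the queue.

3. *Finish.* Settle every unsettled $v\in W$ with $d[v]<\tau$. Insert into the queue those sleeping seeds of this call whose keys are at least $\tau$, and discard the others.

**A call of level 0** inserts $S$ into its queue and repeats the following. Set $\tau$ to the least key in the queue, or to $b$ if the queue is empty. If $\tau=b$ or the call has settled $k^3M_0$ vertices, return and hand back one block for each remaining key. Otherwise remove the seeds with key $\tau$, and let $v$ be their common head. If $d[v]\ge\tau$, set $d[v]=\tau$ and settle $v$.

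To start, set $d[s]=0$, mark $s$ settled, and let $\tau$ be the least key of an arc leaving $s$. Make a call of level $k$ on these arcs, with bound $\infty$.

The setup step is specified in Section 6. Correctness does not depend on which seeds it puts to sleep.

**Lemma 5.** The algorithm computes all distances. At the start of every call, $v$ is dead if and only if $\delta(v)<\tau$, and every seed with key in $[\tau,b)$ is in $S$ or asleep in an active call.

*Proof.* Call a seed *waiting* if it is in a queue or in an input not yet processed. We maintain three invariants.

- (a) Every settled $v$ has $d[v]=\delta(v)<\tau$.
- (b) Every seed with key at least $\tau$ is waiting, or is asleep in an active call.
- (c) Every unsettled $v$ with $\delta(v)<\tau$ is the end of a path of tight arcs whose first arc is asleep in an active call.

In (c), the vertices after the first arc were alive when that arc was put to sleep, and $\delta(v)$ is below the bound of that call. So $v$ is in that call's list $W$, and $d[v]=\delta(v)$. The invariants therefore imply $d[v]=\delta(v)$ whenever $\delta(v)<\tau$. They hold initially.

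Suppose the time advances from $\tau$ to $\tau'$ past no waiting key. Only (c) needs proof. Let $\tau\le\delta(v)<\tau'$, and let $u$ be the last vertex with $\delta(u)<\tau$ on a shortest path to $v$. If $u$ is unsettled, extend the path that (c) gives for $u$. If $u$ is settled, the next arc is a seed with key in $[\tau,\tau')$, and it is asleep by (b).

In a level-0 iteration, $d[v]\ge\tau$ holds exactly when $\delta(v)=\tau$. By (T), no other vertex has distance $\tau$. After the iteration, the invariants therefore hold for a time slightly above $\tau$. The previous paragraph covers the next advance.

Step 3 settles only vertices with exact labels, and it settles every vertex for which (c) relies on this call. Its insertions preserve (b).

Every call passes a key or settles a vertex, so the algorithm terminates. The top call ends with $\tau=\infty$ because $k^3M_k>N$. All labels are then exact. ∎

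### Intervals and cells

A call $X$ that starts at time $a$ and returns at time $a'$ has *interval* $I_X=[a,a')$. Put $U_X=\{v:\delta(v)\in I_X\}$. The call is *full* if $a'=b$, and *partial* otherwise. Calls of the same level have disjoint intervals. Every vertex settled during $X$ lies in $U_X$.

For $\ell\ge1$, the iterations of step 2 divide $I_X$ into *cells*. Each cell is the interval of a child or the range of an empty block. A call never merges its own blocks. Hence **each cell lies within the range of a single block throughout the setup step**.

**Lemma 6.**

1. The input sizes of all partial calls sum to $O(N/k^2)$. The input sizes of the calls of any one level sum to $O(N)$.
2. Seeds are put to sleep $O(N)$ times in total.
3. A search-tree operation costs $O(k)$. Placing a seed in a known block costs $O(1)$ amortized time.
4. All work outside the setup steps takes $O(Nk)$ time.

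*Proof.* A partial call has $|U_X|\ge k^3|S_X|$, and there are $k+1$ levels. The input keys of a full call lie in its interval, so a seed is input to at most one full call per level. This proves part 1. A seed put to sleep by a full call is later discarded, which gives part 2.

By induction on $\ell$, a call settles at most $3k^3M_\ell$ vertices. Indeed, it settles fewer than $k^3M_\ell$ before its last child, at most $3k^3M_{\ell-1}$ in that child, and at most $2kM_\ell$ in step 3.

A partial call that settles $u$ vertices hands back at most $|S|+2u\le3u$ seeds. So $O(k^3M_\ell)$ seeds are ever placed in the queue of a level-$\ell$ call, and the call has $O(2^k)$ partial children. A block splits only after $\Omega(M_{\ell-1})$ placements in it, counting handed-back seeds as placements. Thus every tree has $2^{O(k)}$ nodes. Since $M_{\ell-1}\ge k$, maintaining blocks costs $O(1)$ per placement and $O(k)$ per partial child. This proves part 3.

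Outside setup, we spend $O(k)$ for each new seed, each seed put to sleep, each partial call, and each input seed of level 0. We spend $O(1)$ for each handed-back seed, and there are $O(N)$ of these per level. This proves part 4. ∎

## 5. Searching across clusters

During a setup step, $\tau$ and $b$ are fixed. A *search* explores the ball of a seed $e$ using a family of disjoint clusters. A vertex in no cluster becomes a singleton cluster when it is first needed. Each machine is Reset when the search first uses it.

An offer in the machine of $C$ is *outgoing* if its head is alive and outside $C$. To *deliver* an offer, Enter it in the machine of its head's cluster and perform one Step there.

If the head of $e$ is dead, the search is *closed* at once. Otherwise it proceeds in rounds. The first round delivers $(e,\kappa(e))$. Each later round uses a binary heap to find the least offer over all machines in use. Say this offer is in the machine of $C$.

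- If there is no offer, or its value is at least $b$, the search ends and is *closed*.
- If the offer is outgoing, remove it by a Step and deliver it.
- Otherwise perform a *batch*: up to $B$ Steps in $C$, continuing while the least offer of $C$ is below $b$ and not outgoing.

A vertex is *visited* when it is first scanned. Section 6 will stop some searches before they close.

**Lemma 7.**

1. A closed search visits exactly the ball. Its final labels are the least values $\kappa(e)+w(P)$.
2. No arc is delivered twice. The head of a delivered arc has been scanned by the end of that round.
3. A search with $z$ deliveries and $y$ distinct scanned vertices has at most $4z+(2y+1)/B$ rounds.
4. In a search of at most $k$ rounds, each round takes $O(B)$ amortized time.

*Proof.* Every scanned value is below $b$ and comes from an alive walk. When no offer below $b$ remains, induction along an alive path shows that each label is at most the value of the corresponding prefix, as long as that value is below $b$. This proves part 1.

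The overall least value never decreases from one round to the next. When an outgoing arc is delivered, its tail has a label below this value, so the tail is never scanned again. The delivered value is least in the receiving machine. By (T), the Step there processes an offer with the same head. This proves part 2, and it shows that a machine receives at most $2|C|$ Enters per use. Part 4 now follows from Lemma 3.

For part 3, call a batch in $C$ *clean* if the next round involving $C$ is also a batch. Every other batch is either the last round involving its cluster, or is followed there by a delivery. At most $z$ clusters are used, and a delivery involves at most two. So at most $3z$ batches are not clean.

A clean batch has exactly $B$ Steps, since otherwise the next batch could not start. Suppose it removes an offer of value $\beta$. The rest of the batch removes values at least $\beta$. The next batch in $C$ starts at a value at least $\beta$, which is then least overall. So $C$ never again scans a value below $\beta$, and never makes another offer on that arc.

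The Steps of clean batches therefore use distinct arcs. Each of these arcs is $e$ or leaves a scanned vertex, so there are at most $2y+1$ of them. ∎

## 6. The setup step

A call of level $\ell\ge1$ is *principal* if $q$ divides $k-\ell$. An *epoch* consists of a principal call and its descendants in the next $q-1$ levels, excluding level 0.

Each epoch has its own family of clusters, initially empty and shared by its calls. All clusters will be expanders. A vertex is *known* to the epoch if it lies in one of them.

The principal call also arranges the seeds it does not put to sleep into lists called *chains*. Two consecutive seeds of a chain form a *link*. The chains stay fixed during the epoch.

We keep this data in arrays indexed by vertex or arc, with one set of arrays per level and time-stamped entries. Initializing them costs $O(Nk)$.

The setup step has five parts.

**S1. Form runs.** In a principal call, each seed of $S$ is a *run* by itself. In any other call, a run is either a maximal sequence of seeds of $S$ that are consecutive in a chain, or a single seed of $S$ that is in no chain.

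**S2. Search.** For each run, search from its seeds in order. Put a seed to sleep if its search closes. If a search is stopped by one of the rules below, call it *open*, call its seed a *leader*, and go to the next run. An open search *claims* the vertices it visited. Claims last only for this setup step.

A cluster $C$ is *crowded* if at least $|C|/B$ of its vertices are claimed. A visited vertex is *foreign* if its cluster was crowded when the search began. A search stops at the first of these events.

- *Collision:* it scans a vertex claimed by an earlier search. That vertex does not count as visited.
- *Crowding:* it has visited $\nu$ foreign vertices.
- *Timeout:* it has completed $\lceil k/B\rceil$ rounds.

Every search therefore visits at most $2k$ vertices and takes $O(k)$ amortized time. In a principal call all clusters are singletons during S2, so no visited vertex is foreign.

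**S3. Form hints.** Define a forest $F$ on the claimed vertices. Each open search contributes the arcs by which it first reached its vertices, and its collision arc if there is one. Its seed is excluded. A colliding search extends one earlier tree. Any other open search *founds* a new tree.

Each open search places an *entry* for its leader at the leader's head.

A search stopped by crowding places $\nu$ extra entries for its leader, one for each foreign vertex it visited. If that vertex is the $j$-th claimed vertex of its cluster $C$, the entry goes at its *anchor*, which is the $\lceil j/B\rceil$-th claimed vertex of $C$. Since $\lceil j/B\rceil\le\lceil|C|/B\rceil$, the anchor was claimed by an earlier search. A vertex is the anchor of at most $B$ vertices.

For each tree of $F$, ignoring directions, list its entries in the preorder of the vertices holding them. We will use the following standard property of preorder.

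**(P)** For any subsequence of such a list, the tree paths between consecutive entries use each arc at most twice.

A *hint* is a pair of seeds.

- In a principal call, these lists are the chains of the epoch, and the hints are their links.
- In any other call, the hints are the links between nonsleeping seeds of a run, together with all pairs of leaders having entries at most $\nu$ positions apart in a list.

**S4. Insert.** While some nonsleeping seed is not in the queue, insert one such seed by a tree search, and then propagate as follows. For each newly inserted seed, examine its hints. If the other seed is uninserted and its key lies in the range of the first seed's current block, insert it there. Continue until propagation ends. Seeds keep pointers to their blocks, so each hint costs $O(1)$.

**S5. Repartition.** A cluster $C$ is *dense* for an open search if it was not crowded when the search began and the search visited at least $|C|/B$ of its vertices. A cluster is dense for at most one search.

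For each open search, let $Y$ be the union of its dense clusters, so that $|Y|\le2kB$. Let $x(Y)$ be the number of arcs inside $Y$ that join different clusters. If $x(Y)>|Y|/B$, replace these clusters by the partition of Lemma 4, with new machines.

## 7. The cost of setup

In this section all calls have positive level.

A call *separates* two numbers if they lie in different cells of that call. Any pair of numbers is separated by at most one call. With each arc $e=(u,v)$ associate the two *basic pairs* $\{\delta(u),\delta(v)\}$ and $\{\kappa(e),\delta(v)\}$. Let $g_X$ be the number of basic pairs separated by $X$. Then
$$\sum_X g_X=O(N).\tag{2}$$

Let $E$ be the principal call of the epoch of $X$. Following the recursion from $E$ down to $X$ gives:

**(E)** If $x\in I_X$ and $y\in I_E$ are not in a common cell of $X$, then some call of the epoch separates them.

By Lemma 5, every vertex scanned by a search of a full call $X$ lies in $U_X$.

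### 7.1 Most of a cluster stays together

Consider the clusters at the end of S2 in a call $X$. Let $a_C$ be the number of claimed vertices in $C$, and put
$$L_X=\sum_C\min(|C|,\,Ba_C).$$
If $X$ is full, call $v\in C\cap U_X$ a *stray* if the cell containing $\delta(v)$ contains the distances of at most half the vertices of $C$. Two vertices of $C\cap U_X$ that are not strays have their distances in the same cell. Let $\sigma_X$ be the number of strays.

**Lemma 8.**

1. The numbers of known vertices, summed over all epochs, total $O(Nk/q)$.
2. $\sum_{X\text{ full}}\sigma_X=O(NB^4)$.
3. $\sum_X L_X=O(Nk)$.

*Proof.* Consider an epoch with principal call $E$. A known vertex outside $U_E$ was introduced by a partial call. Each search introduces at most $2k$ vertices. By Lemma 6, there are $O(N/k)$ such vertices over all epochs. There are $O(k/q)$ principal levels, and the sets $U_E$ of one level are disjoint. This proves part 1.

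Call an arc *marked* in an epoch if both its ends are known and either

- one end is outside $U_E$, or
- a call of the epoch separates the distances of its ends.

By the preceding count and (2), there are $O(N)$ marks over all epochs.

Fix a full call $X$, a cell $J$ and a cluster $C$. Put $A=\{v\in C:\delta(v)\in J\}$. If $|A|\le|C|/2$, then at least $|A|/B^2$ arcs join $A$ to $C\setminus A$. All of them are marked, by (E). Charge each to its end in $A$. In an epoch, each end of a marked arc is charged at most once per level, hence at most $q$ times. So $\sum\sigma_X=O(B^2qN)$, which is part 2.

Now let $X$ be full. If one cell contains the distances of more than half of $C$, then $|C|<2|C\cap U_X|$. Otherwise every claimed vertex of $C$ is a stray. Hence
$$L_X\le2|U_X|+B\sigma_X.$$
For partial $X$ we have $L_X\le2kB|S_X|$. Summing these bounds gives $O(Nk+NB^5)=O(Nk)$. ∎

### 7.2 There are few runs

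Call a link *bad* if any of the following holds:

- its principal call is partial;
- a call of its epoch puts one of its two seeds to sleep;
- a call of its epoch separates its two keys.

**Lemma 9.** Over the whole execution there are $O(N)$ chains and $O(N)$ bad links. The nonprincipal calls have $O(Nq)$ runs in total.

*Proof.* In a principal call, each tree of $F$ is founded by a search that timed out. By Lemma 7, a search that scans $y$ distinct vertices has $O(y)$ rounds, so such a search claims $\Omega(k/B)$ vertices. Lemma 8(1) then bounds the number of chains by $O(NB/q)=O(N)$.

Lemma 6 bounds the first two kinds of bad link by $O(N)$. Consider a link $(e,e')$ of the third kind whose principal call $E$ is full. Write down $\kappa(e)$, then the distances of the vertices on the path in $F$ from the head of $e$ to the head of $e'$, and then $\kappa(e')$.

All these numbers lie in $I_E$, and consecutive ones form basic pairs. By (E), a call of the epoch separates one of those pairs. By (P), each pair serves at most two links of the epoch. Equation (2) now bounds these links by $O(N)$.

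Partial calls have $O(N)$ runs in total. Let $X$ be a full nonprincipal call, and let $e$ be the first seed of one of its runs. There are three cases.

*The seed $e$ begins a chain.* There are $O(N)$ such pairs (seed, epoch).

*The seed $e$ has a chain predecessor $e'\notin S_X$.* If $\kappa(e')\in I_X$, then $e'$ is asleep by Lemma 5, necessarily in a call of this epoch. If $\kappa(e')\notin I_X$, then either the principal call is partial or (E) applies. In every case the link is bad. So there are $O(N)$ such pairs.

*The seed $e$ is in no chain.* Then it was created while the principal call was active. For a given seed this case occurs in at most one epoch. To see this, suppose it occurs in two. Both principal calls were active when $e$ was created, so they are nested. The full call in the inner epoch advances $\tau$ past $\kappa(e)$. This happens before any further call of the outer epoch can start, so no such call receives $e$.

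Finally, each pair (seed, epoch) occurs in at most $q$ full calls. ∎

### 7.3 The searches take $O(Nk)$ time

**Lemma 10.** Parts S2 and S5 take $O(Nk)$ time in total. There are $O(N)$ timeouts.

*Proof.* Closed searches cost $O(Nk)$ by Lemma 6(2).

Fix a call $X$. Let $r_X$ be its number of open searches and $R_X$ their total number of rounds. Let $f_X$ be the number of foreign vertices they claim.

Call a claimed vertex *light* if it is not foreign and its cluster is not dense for its search. Consider the last search that claims a light vertex of $C$. Fewer than $|C|/B$ vertices of $C$ were claimed before that search, and it claims fewer than $|C|/B$ more. So $C$ has at most $\min(a_C,2|C|/B)$ light vertices. In total there are at most $2L_X/B$ light vertices.

The number of claimed vertices is at most $L_X$. Also $\sum_Y|Y|\le L_X$, summing over the sets $Y$ of S5.

Except in the first and last rounds of an open search, a delivered arc joins two vertices claimed by that search in different clusters. Either one end is light or foreign, or the arc is counted by $x(Y)$. Degrees are at most three, so Lemma 7 gives
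$$BR_X=O\Big(Br_X+Bf_X+L_X+B\sum_Yx(Y)\Big).\tag{3}$$

We sum (3) over all calls.

- Principal calls have $f_X=0$ and $\sum r_X=O(Nk/q)$.
- Other calls have $f_X\le\nu r_X$ and $\sum r_X=O(Nq)$, by Lemma 9.

Together with Lemma 8, this bounds the first three terms by $O(Nk)$. Sets with $x(Y)\le|Y|/B$ contribute at most $\sum_X L_X$ to the last term.

For the remaining sets, consider the number of arcs that join different clusters of the epoch. It starts at zero and grows by at most three for each new known vertex. Repartitioning $Y$ lowers it by at least $x(Y)/2$. By Lemma 8(1),
$$\sum_{Y\text{ repartitioned}}x(Y)=O(Nk/q).$$
It follows that $B\sum_XR_X=O(Nk)$, which bounds the time of the open searches. Each timeout uses at least $k/B$ rounds, so there are $O(N)$ timeouts.

In S5, computing $x(Y)$ costs $O(|Y|)$. Repartitioning $Y$ and creating its machines costs $O(B|Y|)=O(B^2x(Y))$. Since $q=B^2$, both costs sum to $O(Nk)$. ∎

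### 7.4 There are few tree searches

**Lemma 11.** Part S4 performs $O(N)$ tree searches in total.

*Proof.* Partial calls contribute $O(N)$ by Lemma 6. Fix a full call $X$.

Colour each seed by the cell containing its key, and each claimed vertex by the cell containing its distance. Let $H$ be the graph on the nonsleeping seeds whose edges are the hints joining equal colours. Seeds of equal colour belong in the same block throughout setup. So once a seed is inserted, its whole component of $H$ is inserted before the next tree search. It suffices to count components of $H$.

A link used as a hint is absent from $H$ only if $X$ separates its keys. This happens at most once for each link, and only for bad links. By Lemma 9, it happens $O(N)$ times overall.

In a principal call, the number of components is at most the number of chains plus the number of absent links. These total $O(N)$. In any other call, the number of components without a leader is at most the number of absent links. It remains to count components containing a leader in a nonprincipal call $X$.

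**Wrong entries.** Call an open search *broken* if its leader's head, or some vertex it visited, differs in colour from its leader. A broken search has a separated basic pair on its seed or on one of its own forest arcs. So at most $g_X$ searches are broken.

Call an entry *right* if its leader has the colour of the vertex holding it, and *wrong* otherwise. For an unbroken search, the entry at the leader's head is right. An extra entry of such a search is wrong only if the foreign vertex and its anchor differ in colour, in which case one of them is a stray. Hence the number $\omega$ of wrong entries satisfies
$$\omega\le(\nu+1)g_X+(B+1)\sigma_X.\tag{4}$$

**Segments.** Delete the wrong entries from each list. Cut the list between two consecutive remaining entries if their colours differ, or if at least $\nu$ wrong entries lay between them. By (P), there are at most $2g_X+\omega/\nu$ cuts. Call the resulting nonempty pieces *segments*.

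The leaders in a segment lie in one component of $H$. Every leader of an unbroken search appears in a segment. So at most $g_X$ components contain a leader but no segment.

For each component that contains a segment, choose one whose tree was founded earliest. The number of segments lying in lists that were cut is at most twice the number of cuts.

Any other chosen segment is the only segment of its tree. Consider the search that founded this tree. Suppose it stopped by crowding, is unbroken, and has a right extra entry. Then its leader appears both in the chosen segment and in a segment of a tree founded earlier. This contradicts the choice of segment.

The founding search therefore timed out, is broken, or has $\nu$ wrong entries. Let $t_X$ be the number of timeouts in $X$. By (4), the number of components containing a leader is
$$O(t_X+g_X+\omega/\nu)=O(t_X+g_X+B\sigma_X/\nu).$$
This sums to $O(N)$ by Lemma 10, equation (2), Lemma 8(2), and $\nu=B^5$. ∎

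### Proof of Theorem 1

Lemma 7(1) shows that the setup step meets the requirements of Section 4. The algorithm is therefore correct by Lemma 5.

Preprocessing takes $O(N)$ time, and the work outside setup takes $O(Nk)$ by Lemma 6. Parts S2 and S5 take $O(Nk)$ by Lemma 10. The tree searches of S4 take $O(Nk)$ by Lemmas 6 and 11.

The remaining work forms runs, traverses $F$, and creates and tests hints. It costs $O(|S_X|+L_X)$ in every call, plus $O(\nu^2r_X)$ in a nonprincipal call. By Lemmas 6, 8 and 9, its total is
$$O(Nk+Nq\nu^2)=O(Nk+NB^{12})=O(Nk).$$
Since $N=O(m)$ and $k=O(\sqrt{\log n})$, the running time on the original input is $O(n+m\sqrt{\log n})$. ∎
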